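# When is dirty-paper decode-and-forward optimal for the Gaussian relay channel with an informed relay?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zaidi, Kotagiri, Laneman and Vandendorpe bounded the capacity of the Gaussian relay channel whose additive state is known noncausally to the relay alone. For positive finite parameters, their bounds for the degraded channel meet only when the capacity equals that of the source–relay link. We determine the capacity for all transmit powers whenever $N_3/N_2\ge 3+Q/N_3$. Here $Q$ is the state variance, and $N_2,N_3$ are the noise variances at the relay and the destination.

More precisely, let $\Lambda$ be the residual interference ratio of their optimized scheme. Outside the previously solved case, the scheme is optimal if $N_3/N_2\ge\Lambda+3$. It is strictly suboptimal if $N_3/N_2<\Lambda+1$ and its dirty-paper power is positive. We also strictly improve their upper bound for every unsolved degraded channel with $N_2<N_3$.

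## 1. Model and previous results

Logarithms are natural. The relay and the destination observe, respectively,
$$Y_{2,j}=X_{1,j}+S_j+Z_{2,j},\qquad Y_j=X_{1,j}+X_{2,j}+S_j+Z_{3,j}.$$
The states are i.i.d. $\mathcal N(0,Q)$. The noise pairs are i.i.d. centered Gaussian, with variances $N_2,N_3$. The states, the noises and the uniform message $W$ are independent.

The source input $X_1^n$ is a function of $W$. The relay input $X_{2,j}$ is a function of $(Y_2^{j-1},S^n)$. The block power constraints are $P_1$ and $P_2$. All five parameters are positive and finite, and $C$ denotes the capacity.

As in [1], there are two noise models.

* **Degraded:** $Z_3=Z_2+Z'$, with $Z'$ independent of $Z_2$. Put $\gamma=N_2/N_3$ and $N=N_2$.
* **Independent:** $Z_2$ and $Z_3$ are independent. Put $\gamma=0$ and $N=N_2N_3/(N_2+N_3)$.

In both models, $\gamma$ is the squared correlation coefficient of the two noises.

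Let $\mathcal P=\{(\rho,a,b):0\le\rho\le1,\ a\ge0,\ a^2+b^2\le P_2\}$. The relay spends power $a^2$ on coherent transmission, $b^2$ on state cancellation, and
$$D=P_2-a^2-b^2$$
on dirty-paper coding. For $\omega\in[0,1]$ define
$$Q'=(\sqrt Q-b)^2,\qquad L_\omega=N_3+D+\omega a^2(1-\rho^2),\qquad \Lambda_\omega=Q'/L_\omega,$$
$$P_Y=P_1+P_2+Q+N_3+2\rho a\sqrt{P_1}-2b\sqrt Q,$$
$$r(\rho)=\frac12\log\Big(1+\frac{(1-\rho^2)P_1}{N}\Big),\qquad F_\omega=\frac12\log\frac{P_Y}{N_3(1+\Lambda_\omega)},$$
and
$$R_\omega=\max_{\mathcal P}\ \min\{r(\rho),F_\omega(\rho,a,b)\}.\tag{1}$$

**Best previous bounds.** For the degraded channel, Zaidi, Kotagiri, Laneman and Vandendorpe [1, Theorem 3 and Corollary 2] proved
$$R_0\le C\le R_1.\tag{2}$$
For independent noises they proved $C\le R_1$ [1, Theorem 4].

To recover their notation in the lower bound, put $\rho'_{12}=\rho$, $\bar\theta P_2=a^2$ and $\rho'_{2s}\sqrt{\theta P_2}=-b$. In the upper bound, put $\rho_{12}\sqrt{P_2}=\rho a$ and $\rho_{2s}\sqrt{P_2}=-b$. There one may take $a^2=P_2-b^2$, because $F_1$ depends only on $\rho a$ and $b$.

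Let $f(\rho)=\max_{a,b}F_0(\rho,a,b)$, and define $N^*$ by
$$\tfrac12\log(1+P_1/N^*)=f(0).$$
The number $N^*$ does not depend on $N_2$. If $N_2\ge N^*$, both sides of (2) equal $\frac12\log(1+P_1/N_2)$; compare [1, Proposition 1]. Lemma 6 below shows that the two sides differ in every other case.

To my knowledge, (2) has remained the best result for this channel. The journal version [2] adds partial decoding, which gives the same rate in the degraded case. Capacity is known for related models: an informed encoder that is given the message [3], one that observes the source input without noise [4], and certain semideterministic relay channels [5]. These do not cover the present channel.

## 2. New results

**Theorem 1 (capacity).** Consider the degraded channel with $N_2<N^*$. Let $(\rho,a,b)$ attain $R_0$, and put
$$\Lambda=\frac{(\sqrt Q-b)^2}{N_3+D}.$$

**(a)** If $N_3/N_2\ge\Lambda+3$, then $C=R_0$. In particular, for all $P_1,P_2$,
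$$\frac{N_3}{N_2}\ge3+\frac Q{N_3}\quad\Longrightarrow\quad C=R_0 .$$

**(b)** If $N_3/N_2<\Lambda+1$ and $D>0$, then $C>R_0$.

For example, Figure 2 of [1] takes $P_1=P_2=Q=N_3$. There the bounds (2) meet only for $P_1/N_2\le P_1/N^*\approx1.71$. Theorem 1 gives the capacity for every $P_1/N_2\ge4$.

The two parts follow from a new upper bound and a new lower bound.

**Theorem 2 (upper bound).** In either noise model, let $\omega\in[0,1]$ and evaluate $\Lambda_\omega$ at a point attaining $R_\omega$. If
$$\omega\ge\gamma-\frac{1-\gamma}{2+\Lambda_\omega},\tag{3}$$
then $C\le R_\omega$. In particular, for all channel parameters,
$$C\le R_{\bar\omega},\qquad \bar\omega=\max\Big\{0,\ \gamma-\frac{1-\gamma}{2+Q/N_3}\Big\}.$$
If $\gamma<1$ and $N<N^*$, then $R_{\bar\omega}<R_1$.

For independent noises, this replaces $R_1$ by $R_0$ in [1, Theorem 4]. In that model one can also reveal the state and apply the bounds of [6]. No comparison with those bounds is claimed.

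**Theorem 3 (lower bound).** Consider the degraded channel. Take $(\rho,a,b)\in\mathcal P$ with $0<\rho<1$ and $D>0$, and take $g\in\mathbb R$. Put
$$P=(1-\rho^2)P_1,\quad k=\frac a{\rho\sqrt{P_1}},\quad L=N_3+D,\quad \varepsilon=k^2g^2N_2,\quad u=-g\,\frac{(1+k)P+N_2}{(1+k)^2}.$$
Suppose that the following matrices are positive definite, as they are for small $|g|$:
$$K_U=\begin{pmatrix}\rho^2P_1&u\\u&\rho^2P_1-g^2(P+N_2)\end{pmatrix},\qquad K_B=\begin{pmatrix}D&-kgN_2\\-kgN_2&D\end{pmatrix},$$
$$K_V=\begin{pmatrix}P&g(P+N_2)\\g(P+N_2)&P+g^2(P+N_2)\end{pmatrix}.$$
Then $C\ge\min\{r(\rho),\,F_0(\rho,a,b)+\Gamma/4\}$, where
$$\Gamma=\log\Big(1-\frac{\varepsilon N_2}{DL}\Big)-\log\Big(1-\frac{\gamma\varepsilon L}{D(L+\varepsilon)}\Big)-\log\Big(1+\frac{\varepsilon}{L+Q'}\Big).$$

The choice $g=0$ gives the rate of [1].

Under strong interference, Theorem 1 locates the transition with the exact leading constant.

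**Corollary 4.** Consider the degraded channel. Fix $P_1,P_2,N_3$ and $\delta\in(0,1)$, and put $t_Q=N_3(P_2+N_3)/Q$. Then $N^*\to P_1N_3/P_2$ as $Q\to\infty$. For all sufficiently large $Q$:

* if $N_2\le(1-\delta)t_Q$, then $R_0=C<R_1$;
* if $(1+\delta)t_Q\le N_2<\min\{N_3,N^*\}$, then $R_0<C<R_1$.

A separate argument gives the capacity when the relay has little power.

**Proposition 5.** For the degraded channel, $C=R_0$ whenever
$$\sqrt{P_2}\le\frac{(N_3-N_2)P_1\sqrt Q}{(N_3+Q+P_2)(N_3+Q+P_1+P_2)}.$$

### Standard tools

We use the following four facts. Write $Y_{>j}=(Y_{j+1},\dots,Y_n)$, and define $Y_{\ge j}$ similarly.

**(T1) Csiszár's sum identity** [7], in the form
$$\sum_kI(\Xi^k;Y_k|Y_{>k})=\sum_jI(\Xi_j;Y_{\ge j}|\Xi^{j-1}).$$
Both sides equal $\sum_{j\le k}I(\Xi_j;Y_k|\Xi^{j-1},Y_{>k})$.

**(T2) The conditional entropy power inequality** [7]. If $X$ is scalar and the Gaussian variable $Z'$ is independent of $(X,\Xi)$, then
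$$e^{2h(X+Z'|\Xi)}\ge e^{2h(X|\Xi)}+e^{2h(Z')}.$$

**(T3) A consequence of the I-MMSE formula** [8]. If $J=\beta T+G$, with $G\sim\mathcal N(0,Q)$ independent of the square-integrable variable $T$, then
$$I(T;J)\ge\frac{\beta^2}{2Q}\,\mathbb E(T-\mathbb E[T|J])^2.$$
Indeed, mutual information is half the integral of the MMSE over the signal-to-noise ratio, and the MMSE is nonincreasing.

**(T4) Soft covering and the likelihood encoder** [9, 10]. Let $(G,\xi)$ be jointly Gaussian and nondegenerate, and let $R'>I(G;\xi)$. Draw $\lceil e^{nR'}\rceil$ independent i.i.d. codewords $G^n(l)$, independently of the i.i.d. sequence $\xi^n$. Select $l$ with probability proportional to $p(\xi^n|G^n(l))$. Then the law of $(G^n(l),\xi^n)$, averaged over the codebook, is within $o(1)$ of the i.i.d. law in total variation.

## 3. Elementary properties of $R_\omega$

We will use the identity
$$e^{2F_\omega}=\Big(1+\frac{K}{L_\omega+Q'}\Big)\frac{L_\omega}{N_3},\qquad K=P_1+2\rho a\sqrt{P_1}+a^2-\omega a^2(1-\rho^2)\ge P_1.\tag{4}$$
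In particular, $F_\omega>0$ and $R_\omega>0$.

**Lemma 6.**

1. For fixed $\rho$, every maximizer $(a,b)$ of $F_\omega$ has $0\le b<\sqrt Q$, and hence $\Lambda_\omega\le Q/N_3$. If $\rho>0$, it also has $a>0$.
2. If $N<N^*$, every point attaining $R_0$ satisfies $0<\rho<1$ and $r(\rho)=F_0=f(\rho)$.
3. If $N<N^*$, then $R_\omega$ is strictly increasing in $\omega$.

*Proof.* (1) By (4), replacing a negative $b$ by $|b|$ increases $F_\omega$. Replacing $b>\sqrt Q$ by $\sqrt Q$ increases $P_Y$ and makes $\Lambda_\omega$ zero. At $b=\sqrt Q$, the derivative of $F_\omega$ in $b$ is negative. Finally, moving from $(0,b)$ to $(a,b\sqrt{1-a^2/P_2})$ changes $F_\omega$ by $\rho a\sqrt{P_1}/P_Y+O(a^2)$.

(2) By part 1, the continuous function $f$ is strictly increasing. The function $r$ decreases strictly to $0$, and $r(0)>f(0)>0$. So $\min\{r,f\}$ is maximized exactly at their unique crossing. In particular, $R_0>f(0)$.

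(3) Let $\omega<\omega'$. Choose a point attaining $R_\omega$ at which $(a,b)$ maximizes $F_\omega(\rho,\cdot,\cdot)$. Since
$$F_\omega(0,a,b)\le F_0(0,0,b)\le f(0)<R_0\le R_\omega,$$
we have $\rho>0$. Also $\rho<1$, because $r(1)=0$. By part 1, $F_{\omega'}>F_\omega$ at this point. Decreasing $\rho$ slightly makes both $r$ and $F_{\omega'}$ exceed $R_\omega$. ∎

## 4. An entropy inequality

Given the message, the coherent part of the relay signal can still fluctuate, because it depends on past relay noise. The bound $R_1$ counts all of this fluctuation as dirty-paper power. In the degraded model one cannot remove it by conditioning on the relay noise without loss, since that noise is also part of the destination's noise.

The next lemma shows that only a fraction $\omega$ of the fluctuation needs to be counted. It is the main step of the paper.

**Lemma 7.** With state and noises as in Section 1, let
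$$Y_j=X_j+S_j+Z_{3,j},$$
where $X_j$ is any square-integrable function of $(S^n,Z_2^{j-1})$. Fix $\beta\in\mathbb R$ and $s>0$, and put
$$T_j=\mathbb E[X_j|Z_2^{j-1}],\qquad e_j=S_j-\beta(Y_j-T_j).$$
If $\omega\ge\max\{0,\ \gamma-(1-\gamma)s/(1+s)\}$, then
$$h(Y^n)\ge\frac n2\Big(\log\frac{2\pi eN_3}{s}+1\Big)-\frac1{2sQ}\sum_j\big(\mathbb Ee_j^2+\omega\beta^2\operatorname{Var}T_j\big).\tag{5}$$

*Proof.* It suffices to treat the smallest permitted $\omega$. For this value,
$$0\le\omega\le\gamma,\qquad(\gamma-\omega)(1+1/s)\le1-\gamma.\tag{6}$$
Write $Z_j=Z_{2,j}$, and omit the superscript $n$ on full sequences. Define
$$\tilde S_j=S_j+\beta T_j,\qquad t=h(\tilde S)-h(S),\qquad H=\frac n2(1-\log s)-\frac1{2sQ}\sum_j\mathbb Ee_j^2.$$
Since $T$ is independent of $S$, we have $t\ge0$. We repeatedly use the Gaussian bound
$$h(\zeta)\le\tfrac12\log(2\pi sQ)+\frac{\mathbb E\zeta^2}{2sQ}.\tag{7}$$

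**Step 1: two lower bounds on $I(S;Y)$.** Let $J_j=\beta T_j+G_j$, where $G$ is an independent copy of $S$, independent of all other variables. This is an auxiliary observation in the spirit of [11]. Put $\hat T_j=\mathbb E[T_j|J^j]$.

The sequences $J$ and $\tilde S$ have the same law. Applying (T3) conditionally on $J^{j-1}$ gives
$$t=I(T;J)=\sum_jI(T_j;J_j|J^{j-1})\ge\frac{\beta^2}{2Q}\sum_j\mathbb E(T_j-\hat T_j)^2.\tag{8}$$
The Markov chain $(S,Y)-T-J$ gives $I(S;J|Y)\le t$. Moreover,
$$S_j-\beta Y_j+\beta\hat T_j=e_j-\beta(T_j-\hat T_j).$$
Therefore
$$h(S|Y)\le t+h(S|Y,J)\le t+\sum_jh\big(e_j-\beta(T_j-\hat T_j)\big).$$
By the definition of $T_j$, we have $\mathbb E[e_j|Z^{j-1},G]=0$. So $e_j$ is orthogonal to $T_j-\hat T_j$, which is a function of $(Z^{j-1},G)$. From (7) and (8),
$$I(S;Y)\ge H-(1+1/s)\,t.\tag{9}$$
The same argument without $J$, and with $\mathbb ET_j$ in place of $\hat T_j$, gives
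$$I(S;Y)\ge H-\frac{\beta^2}{2sQ}\sum_j\operatorname{Var}T_j.\tag{10}$$

If $\gamma=1$, then $\omega=1$, and (5) follows from (10) and $h(Y|S)\ge nh(Z_3)$.

Assume from now on that $\gamma<1$. Write $Z_{3,j}=\mathbb E[Z_{3,j}|Z_j]+Z'_j$. The sequence $Z'$ is independent of $(S,Z)$, with variance $(1-\gamma)N_3>0$. Thus $I(S,Z;Y)$ is finite, as are the mutual informations below.

**Step 2: the entropy cost of using past noise.** Put $\mathcal G_j=(S,Z^{j-1})$ and
$$u_j=I(Z_j;Y_{>j}|\mathcal G_j),\qquad v_j=I(Z_{3,j};Y_{>j}|\mathcal G_j).$$
Given $\mathcal G_j$, observing $Y^j$ is equivalent to observing $(Z'^{\,j-1},Z_{3,j})$. We have three independence relations:

* $Z'^{\,j-1}$ is independent of $(\mathcal G_j,Z_j,Z_{3,j},Y_{>j})$;
* $(Z_j,Z_{3,j})$ is independent of $\mathcal G_j$;
* $Z'_j$ is independent of $(\mathcal G_j,Z_j,Y_{>j})$.

They imply
$$I(Z_j;Y|\mathcal G_j)=I(Z_j;Z_{3,j})+I(Z_j;Y_{>j}|\mathcal G_j,Z_{3,j})=I(Z_j;Z_{3,j})+u_j-v_j.$$
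Apply (T2) conditionally on $(\mathcal G_j,Y_{>j})$, and then use convexity of the exponential:
$$e^{-2v_j}\ge\gamma e^{-2u_j}+1-\gamma\ge e^{-2\gamma u_j}.$$
Hence $v_j\le\gamma u_j$.

Now $h(Y|S)=\sum_j[h(Z'_j)+I(Z_j;Y|\mathcal G_j)]$ and $h(Z'_j)+I(Z_j;Z_{3,j})=h(Z_3)$. It follows that
$$h(Y|S)\ge nh(Z_3)+(1-\gamma)\sum_ju_j.\tag{11}$$

**Step 3: this cost controls $t$.** Apply (T1) conditionally on $S$, with $\Xi_j=Z_{j-1}$ and $\Xi_1$ constant. This gives
$$\sum_ju_j=\sum_kI(Z^{k-1};Y_k|Y_{>k},S).$$
The vector $\tilde S^k$ is a function of $(S,Z^{k-1})$, and $\tilde S_j-\beta Y_j=e_j$. Using (T1) a second time, and then (7),
$$\begin{aligned}
I(S;Y)+\sum_ju_j&=\sum_kI(S,Z^{k-1};Y_k|Y_{>k})\\
&\ge\sum_kI(\tilde S^k;Y_k|Y_{>k})\\
&=\sum_jI(\tilde S_j;Y_{\ge j}|\tilde S^{j-1})\\
&\ge h(\tilde S)-\sum_jh(e_j)\ \ge\ H+t.
\end{aligned}\tag{12}$$

**Step 4: combining the bounds.** By (11),
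$$h(Y)-nh(Z_3)\ge(1-\gamma)\Big[I(S;Y)+\sum_ju_j\Big]+(\gamma-\omega)I(S;Y)+\omega I(S;Y).$$
Bound the three terms by (12), (9) and (10), respectively. By (6), the resulting coefficient of $t$ is nonnegative. Dropping that term gives (5). ∎

## 5. Proofs of Theorem 2 and Theorem 1(a)

**Second moments of a code.** Fix a code, and write $\langle\zeta\rangle=\frac1n\sum_j\mathbb E\zeta_j$. Put $A_j=X_{1,j}+Z_{2,j}$, so that $X_{2,j}$ is a function of $(A^{j-1},S^n)$. Define
$$T_j=\mathbb E[X_{2,j}|W,Z_2^{j-1}],\qquad \tilde X_j=X_{2,j}-T_j,\qquad \hat X_j=\mathbb E[X_{1,j}|A^{j-1}].$$
The expectation defining $T_j$ averages only over $S^n$. Hence $T_j$ is a function of $A^{j-1}$, and
$$\langle X_1X_2\rangle=\langle X_1T\rangle=\langle\hat XT\rangle.$$
Set
$$p=\frac{\langle\hat X^2\rangle}{P_1},\qquad q=\langle T^2\rangle,\qquad c=\frac{\langle X_1T\rangle}{\sqrt{P_1}},\qquad b=-\frac{\langle\tilde XS\rangle}{\sqrt Q}.$$
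We have $\langle\tilde X^2\rangle\le P_2-q$. By Cauchy–Schwarz, $x=(p,q,c,b)$ lies in the compact convex set
$$\mathcal K=\{0\le p\le1,\ q\ge0,\ c^2\le pq,\ q+b^2\le P_2\}.$$

Extend $r,P_Y,L_\omega,\Lambda_\omega,F_\omega$ to functions of $x$ by substituting $p,q,c$ for $\rho^2,a^2,\rho a$. In particular,
$$L_\omega=N_3+P_2-q-b^2+\omega(q-c^2).$$
Replacing $c$ by $|c|$, and $p$ by $c^2/q$ (by $0$ if $q=0$), decreases neither $r$ nor $F_\omega$. So $\max_{\mathcal K}\min\{r,F_\omega\}=R_\omega$.

**The first rate bound.** This follows the argument of Cover and El Gamal [12]. Put $A'_j=X_{1,j}+Z_{3,j}$. The sequence $Y^n$ is a function of $(A^n,A'^n,S^n)$, and $S^n$ is independent of $(W,A^n,A'^n)$. The pair $(A_j,A'_j)$ is equivalent to one observation of $X_{1,j}$ in Gaussian noise of variance $N$. Hence
$$\begin{aligned}
I(W;Y^n)&\le\sum_jI(X_{1,j};A_j,A'_j|A^{j-1},A'^{\,j-1})\\
&\le\frac n2\log\Big(1+\frac{\langle(X_1-\hat X)^2\rangle}N\Big)\le n\,r(x).
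\end{aligned}\tag{13}$$

**The second rate bound.** Since $\langle Y^2\rangle\le P_Y$, we have $h(Y^n)\le\frac n2\log(2\pi eP_Y)$.

For each message, apply Lemma 7 to $Y^n-X_1^n$, and then average over messages. Here
$$e_j=(1-\beta)S_j-\beta\tilde X_j-\beta Z_{3,j}.$$
Since $X_1^n$ is a function of $W$, Cauchy–Schwarz gives $\langle\mathbb E[T|W]^2\rangle\ge c^2$. Thus $\langle\operatorname{Var}(T|W)\rangle\le q-c^2$, and
$$\langle e^2\rangle+\omega\beta^2\langle\operatorname{Var}(T|W)\rangle\le E_\beta(x),$$
where
$$\begin{aligned}
E_\beta(x)&=(1-\beta)^2Q+2\beta(1-\beta)b\sqrt Q+\beta^2\big(N_3+P_2-q+\omega(q-c^2)\big)\\
&=\big(\sqrt Q-\beta(\sqrt Q-b)\big)^2+\beta^2L_\omega .
\end{aligned}$$
Whenever $(\omega,s)$ satisfies the hypothesis of Lemma 7, we obtain
$$\frac1nI(W;Y^n)\le\Phi_{\beta,s}(x):=\frac12\Big[\log\frac{sP_Y}{N_3}-1+\frac{E_\beta(x)}{sQ}\Big].\tag{14}$$

The first expression for $E_\beta$ shows that $\Phi_{\beta,s}$ is concave in $x$. The second shows that $\min_\beta E_\beta=Q/(1+\Lambda_\omega)$. Therefore
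$$\min_{\beta\in\mathbb R,\ s>0}\Phi_{\beta,s}(x)=F_\omega(x),\tag{15}$$
and the minimum is attained at $s=1/(1+\Lambda_\omega(x))$. Identity (15) holds wherever $P_Y>0$ and $L_\omega>0$, which includes an open neighborhood of $\mathcal K$.

**Choice of $\beta$ and $s$.** Let $x^*$ be the maximizer in the statement of Theorem 2. Choose $\beta,s$ attaining (15) at $x^*$, and write $\Phi=\Phi_{\beta,s}$. Then $s/(1+s)=1/(2+\Lambda_\omega(x^*))$, so (3) is the hypothesis of Lemma 7. Fano's inequality, (13) and (14) give
$$C\le\max_{\mathcal K}\min\{r,\Phi\}.$$

We show that this maximum is at most $R_\omega$. The smooth function $\Phi-F_\omega$ is nonnegative near $x^*$ and vanishes at $x^*$. So it is $O(|x-x^*|^2)$.

Suppose that $\min\{r,\Phi\}(x)=R_\omega+\delta$ for some $x\in\mathcal K$ and $\delta>0$. Put $x_\lambda=(1-\lambda)x^*+\lambda x$. Concavity of $r$ and $\Phi$ gives
$$\min\{r,F_\omega\}(x_\lambda)\ge R_\omega+\lambda\delta-O(\lambda^2).$$
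For small $\lambda>0$, this contradicts the definition of $R_\omega$. Hence $C\le R_\omega$.

By Lemma 6(1), some point attaining $R_{\bar\omega}$ has $\Lambda_{\bar\omega}\le Q/N_3$. So $\bar\omega$ satisfies (3). If $\gamma<1$, then $\bar\omega<1$, and the strict inequality follows from Lemma 6(3). This proves Theorem 2.

For $\omega=0$, condition (3) reads $\gamma(\Lambda+3)\le1$. Together with (2) and Lemma 6, this proves Theorem 1(a). ∎

## 6. Proofs of Theorem 3 and Theorem 1(b)

The scheme extends that of [1], which combines decode-and-forward [12] with Gel'fand–Pinsker and dirty-paper coding [13, 14]. Each block now has two halves. In the second half, the relay forwards part of its still undecoded first-half observation. It also adapts its second dirty-paper codeword to that observation.

### 6.1 A two-letter distribution

In this subsection, signals are vectors of length two. Let $U,V,B$ be independent centered Gaussian vectors with covariances $K_U,K_V,K_B$, independent of the state and noises. Define
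$$M_1=V_1+Z_{2,1},\qquad M_2=V_2+Z_{2,2}-gM_1,\qquad \hat U=(U_1,\ U_2+gM_1),$$
$$X_1=U+V,\qquad X_2=k\hat U-\frac b{\sqrt Q}S+B,\qquad S'=\Big(1-\frac b{\sqrt Q}\Big)S.$$
Both coordinates of $\hat U$ have variance $\rho^2P_1$. Both coordinates of $X_i$ have variance $P_i$, for $i=1,2$.

The variables $M_1,M_2$ are independent, each with variance $P+N_2$. Therefore
$$I(V;V+Z_2)=2r(\rho).\tag{16}$$

The destination receives $Y=(1+k)\hat U+M+B+S'+Z'$. Both of its coordinates have variance $P_Y$, and
$$\operatorname{Cov}(Y_1,Y_2)=(1+k)^2u+(1+k)g(P+N_2)-kgN_2=0,$$
where $Y_1,Y_2$ here denote the two coordinates of $Y$.

Also, $Y$ is a linear function of $(U,V)$ plus $S'+O$, where
$$O=B+Z_3+(0,\ kgZ_{2,1}).$$
The coordinates of $O$ are uncorrelated, with variances $L$ and $L+\varepsilon$. Their covariances with $B_1$ are $D$ and $-kgN_2$. Hence
$$\operatorname{Var}(B_1|O)=\frac{DN_3}L-\frac{\varepsilon N_2}{L+\varepsilon}.$$
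Given $(B_1,Z_{2,1})$, the vector $O$ is equivalent to $(Z'_1,\ B_2+Z_{3,2})$, and $B_2$ has variance $D-\varepsilon N_2/D$. These facts give
$$\begin{aligned}
I(U,V;Y)&=\frac12\log\frac{P_Y^2}{(L+Q')(L+Q'+\varepsilon)},\\
I(B_1;O)&=\frac12\log\frac L{N_3}-\frac12\log\Big(1-\frac{\gamma\varepsilon L}{D(L+\varepsilon)}\Big),\\
I(B_2;O|B_1,Z_{2,1})&=\frac12\log\frac{L-\varepsilon N_2/D}{N_3}.
\end{aligned}\tag{17}$$
The sum of these three quantities is $2F_0+\Gamma/2$.

Write the Gaussian regressions as
$$\mathbb E[B_1|O]=\lambda\cdot O,\qquad\mathbb E[B_2|O,B_1,Z_{2,1}]=\lambda'\cdot O+\nu B_1+\nu'Z_{2,1}.$$
Define the auxiliary variables
$$G_1=B_1+\lambda\cdot S',\qquad G_2=B_2+\lambda'\cdot S'-\nu B_1-\nu'M_1,$$
and put $\xi_1=S$ and $\xi_2=(S,G_1,M_1)$. Given $\xi_i$, the variable $G_i$ is independent of $(U,V,Z_2,Z')$. Moreover,
$$h(G_1|\xi_1)=h(B_1),\qquad h(G_2|\xi_2)=h(B_2|B_1,Z_{2,1}).$$
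Both $S'+O$ and $M_1-Z_{2,1}$ are functions of $(U,V,Y)$. Subtracting the corresponding terms from $G_1$ and $G_2$ leaves the two regression errors. Thus
$$h(G_1,G_2|U,V,Y)\le h(B_1|O)+h(B_2|O,B_1,Z_{2,1}).$$

Finally, define
$$\imath=\log\frac{p(U,V,G_1,G_2|Y)}{p(U)p(V)p(G_1)p(G_2)},\qquad\Theta=\mathbb E\,\imath .$$
Then $\Theta=I(U,V;Y)+h(G_1)+h(G_2)-h(G_1,G_2|U,V,Y)$. By (17),
$$\Theta-I(G_1;\xi_1)-I(G_2;\xi_2)\ge2F_0+\Gamma/2.\tag{18}$$

### 6.2 The code

Fix $0<R<\min\{r(\rho),F_0+\Gamma/4\}$. By (18), we can choose $R'_i>I(G_i;\xi_i)$ and $\delta>0$ such that
$$2R+R'_1+R'_2<\Theta-\delta.\tag{19}$$

Use $\ell+1$ blocks of $2n$ channel uses each. The first $n$ uses of a block carry first coordinates, and the last $n$ carry second coordinates. The messages $m_1,\dots,m_\ell$ each take $\lceil e^{2nR}\rceil$ values, and $m_0=m_{\ell+1}=1$.

**Codebooks.** For each block, generate mutually independent codewords
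$$U^n(m),\qquad V^n(m,m'),\qquad G_1^n(m,l_1),\qquad G_2^n(m,l_2),$$
each i.i.d. from its marginal law. The index $l_i$ takes $\lceil e^{nR'_i}\rceil$ values.

**Source.** In block $t$, the source sends $U^n(m_{t-1})+V^n(m_{t-1},m_t)$.

**Relay.** Having decoded $m_{t-1}$, the relay acts as follows.

1. It selects $G_1^n(m_{t-1},l_1)$ by (T4), applied to $\xi_1^n$. It computes $B_1^n$ and sends the first coordinates of $X_2$.
2. It subtracts the state and the first coordinates of $U^n(m_{t-1})$ from its first-half observation. This yields $M_1^n$.
3. It selects $G_2^n(m_{t-1},l_2)$ by (T4), applied to $\xi_2^n$. It computes $B_2^n$ and sends the second coordinates of $X_2$.
4. At the end of the block, it decodes $m_t$ from $V^n+Z_2^n$.

Every relay input depends only on the state and on strictly earlier observations.

**Destination.** Decoding proceeds backward. Knowing $m_t$, the destination seeks the unique $m$ such that, for some $(l_1,l_2)$, the codewords
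$$U^n(m),\quad V^n(m,m_t),\quad G_1^n(m,l_1),\quad G_2^n(m,l_2)$$
and the output of block $t$ satisfy $\sum_{j=1}^n\imath_j>n(\Theta-\delta)$.

**Error analysis.** By considering the first error, it suffices to analyze the system in which all previously decoded messages are replaced by the true ones.

The relay's error probability tends to zero by (16) and the channel coding theorem.

Apply (T4) twice, using the conditional independences of Section 6.1. The selected codewords, state, noises and output of a block are then within $o(1)$ in total variation of $n$ independent copies of the two-letter distribution. So the true message passes the destination's test with probability tending to one.

For a wrong $m$, the four codewords are mutually independent and independent of the output. Given any output, $\exp(\sum_j\imath_j)$ therefore has mean at most one. By Markov's inequality, each wrong triple $(m,l_1,l_2)$ passes with probability at most $e^{-n(\Theta-\delta)}$. The union bound tends to zero by (19).

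For any $\delta'>0$, the empirical powers are at most $P_i+\delta'$ with probability tending to one. Let a terminal fall silent if it would otherwise exceed this budget. This adds $o(1)$ to the error probability. The rate expression and the three matrices are continuous in the powers, so we may design the code for $P_i-\delta'$ and let $\delta'\to0$.

By averaging, the codebooks and the relay's randomness can be fixed. Letting $\ell\to\infty$ proves Theorem 3. ∎

### 6.3 Strict improvement

Take the point in Theorem 1(b). By Lemma 6, it has $0<\rho<1$, $a>0$ and $r(\rho)=F_0=R_0$. Direct differentiation gives
$$\frac{d\Gamma}{d\varepsilon}\Big|_{\varepsilon=0}=-\frac{N_2}{DL}+\frac\gamma D-\frac1{L+Q'}=\frac1L\Big(\gamma-\frac1{1+\Lambda}\Big).$$
This is positive when $N_3/N_2<\Lambda+1$. So some small $g\ne0$ gives $\Gamma>0$.

Keep this $g$ and decrease $\rho$ slightly. Both terms in Theorem 3 then exceed $R_0$. This proves Theorem 1(b). ∎

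## 7. The remaining proofs

**Proof of Corollary 4.** By (4), $e^{2F_0}\to1+D/N_3$ uniformly on $\mathcal P$ as $Q\to\infty$. Hence $N^*\to P_1N_3/P_2$.

By Lemma 6(2), the points attaining $R_0$ have $D\to P_2$, uniformly in $N_2<N^*$. Therefore
$$\Lambda=(1+o(1))\frac{Q}{P_2+N_3}=(1+o(1))\frac{N_3}{t_Q}.$$
For large $Q$, Theorem 1(a) applies in the first range and Theorem 1(b) in the second. In both ranges, Theorem 2 gives $C<R_1$. ∎

**Proof of Proposition 5.** The hypothesis forces $N':=N_3-N_2>0$. Use the notation of Section 5, with $\rho=\sqrt p$ and $a=\sqrt q$. Write
$$Y_j-X_{1,j}-T_j=\xi_j+\zeta_j,$$
where
$$\xi_j=\Big(1-\frac b{\sqrt Q}\Big)S_j+Z_{2,j},\qquad\zeta_j=\tilde X_j+\frac b{\sqrt Q}S_j+Z'_j.$$
Then $\xi_j\sim\mathcal N(0,Q'+N_2)$, $\langle\xi\zeta\rangle=0$ and $\langle\zeta^2\rangle\le D+N'$. Consequently,
$$\begin{aligned}
h(Y^n|W)-nh(Z')&=\sum_jI(S_j,Z_{2,j};\,Y^n,W,S^{j-1},Z_2^{j-1})\\
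&\ge\sum_jI(\xi_j;\xi_j+\zeta_j)\\
&\ge\frac n2\log\Big(1+\frac{Q'+N_2}{D+N'}\Big).
\end{aligned}$$
The last step uses one linear estimator of $\xi_j$ for all $j$, the Gaussian entropy bound, and Jensen's inequality.

Combine this with (13), the bound on $h(Y^n)$, and $c\le\rho a$. We obtain $C\le\max_{\mathcal P}\min\{r,F^\sharp\}$, where
$$F^\sharp=\frac12\log\Big[\Big(1+\frac K\Delta\Big)\Big(1+\frac D{N'}\Big)\Big],\qquad\Delta=N_3+Q+P_2-a^2-2b\sqrt Q,$$
and $K$ is as in (4) with $\omega=0$.

As before, we may take $b\ge0$. Then $\Delta\le N_3+Q+P_2$ and $K\ge P_1$, so the hypothesis gives
$$\frac{\partial F^\sharp}{\partial b}=\frac{K\sqrt Q}{\Delta(\Delta+K)}-\frac b{N'+D}\ge0.$$
The maximum is therefore attained at $D=0$, where $F^\sharp=F_0$. Hence $C\le R_0$, and (2) gives equality. ∎

Proposition 5 also shows that the condition $D>0$ cannot be removed from Theorem 1(b). Fix $1<N_3/N_2<1+Q/N_3$ and let $P_2\to0$. Then $\Lambda\to Q/N_3$ and $N^*\to Q+N_3$, so the other hypotheses eventually hold. Yet $C=R_0$ for all sufficiently small $P_2$.

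## 8. What remains open

These results do not give the capacity for every parameter choice. Outside Proposition 5, the optimality of $R_0$ is undecided in the window $\Lambda+1\le N_3/N_2<\Lambda+3$. It is also undecided below that window when the optimizer has $D=0$. Where $C>R_0$, Theorems 2 and 3 bound the capacity but do not determine it.
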